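\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\title{\bf Boundary singularities of $N$-harmonic functions\\ by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Throughout, $N\geq2$ and $\Om\subset\R^N$ is a domain whose boundary is compact and of class $C^2$. We call $N$-harmonic a continuous $W^{1,N}_{loc}$ weak solution of
\begin{equation}\label{eq}
\Delta_Nu:=\operatorname{div}\left(|Du|^{N-2}Du\right)=0.
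\end{equation}
Fix $a\in\prt\Om$, with outward unit normal $\mathbf n_a$. Let $\CS=\CS(\Om,a)$ be the set of functions $u\in C(\overline\Om\setminus\{a\})$ which are $N$-harmonic in $\Om$, are zero on $\prt\Om\setminus\{a\}$ and, when $\Om$ is unbounded, satisfy $u(x)=o(\ln|x|)$ at infinity. This set is stable under multiplication by real numbers. Our purpose is to give a short proof of the main theorem of Borghol and V\'eron \cite[Th.~2.5]{BV}:

\medskip\noindent{\it Exactly one positive function $u=u_{1,a}\in\CS$ satisfies
\begin{equation}\label{behav}
|x-a|\,u(x)+\Big\langle\frac{x-a}{|x-a|},\mathbf n_a\Big\rangle\to0\qquad\text{as }x\to a,\ x\in\Om.
\end{equation}}

\noindent By equally elementary means we prove the two classification results announced in the introduction of \cite{BV}, in the following form:

\medskip\noindent{\it If $u\in\CS$ is nonnegative, or if $u(x)=O(|x-a|^{-1})$ as $x\to a$, then $u=ku_{1,a}$ for some $k\in\R$.}\medskip

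\noindent The second alternative covers every solution with $|u|\leq Mu_{1,a}$. In \cite[Th.~3.2]{BV} that case is proved under the extra hypothesis that $u_{1,a}$ has finitely many critical points, which we do not need.

In \cite{BV}, relation (\ref{behav}) is obtained by extending the solution across the curved boundary, applying $C^{1,\alpha}$ estimates to the equation of the extension, and blowing up. The classification relies in addition on the boundary Harnack inequality of \cite{BBV} and on a strong comparison principle. Lewis and Nystr\"om \cite{LN} later proved uniqueness of positive singular $p$-harmonic functions, up to multiples, in $C^1$ or convex domains for every $p>1$. Their theorem, whose generality we do not claim, rests on their boundary Harnack theory in Lipschitz domains. The proofs below use no gradient estimate, no boundary Harnack inequality and no strong comparison principle.

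For existence we keep the approximation scheme of \cite{BV} and its two barriers. We observe that these barriers differ by a constant, so that they already contain (\ref{behav}). For uniqueness, the difficulty is that (\ref{behav}) does not control the quotient of two solutions in tangential directions. We overcome it by translating one solution along the normal, a device used for large solutions in \cite{MV}. For the classification, a single reflection in a sphere takes the place of the boundary Harnack inequality. Bounding solutions near the boundary by inversion and reflection is an idea from the semilinear theory \cite{GNN,FLN}. The last ingredient, Lemma~\ref{half}, adapts the classical argument with an optimal slope and a Hopf barrier (see \cite[Ch.~11]{CS}); a related Liouville theorem is derived from $C^{1,\alpha}$ estimates in \cite{KSZ}.

The note has three parts: 1- Introduction. 2- Construction of the fundamental singular solution. 3- Classification of singular solutions.

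\section{Construction of the fundamental singular solution}

We take four textbook facts for granted (see \cite[Ch.~3, 6, 7, 9]{HKM}). In the first two, $G$ is a bounded open set.
\begin{itemize}
\item[(F1)] {\it Comparison.} Let $v$ be $N$-harmonic in $G$, and let $w$ be either $N$-harmonic or of class $C^2$ with $\Delta_Nw\leq0$. If $\limsup(v-w)\leq0$ at each point of $\prt G$, then $v\leq w$ in $G$.
\item[(F2)] {\it Dirichlet problem.} If $G$ has an exterior ball at each boundary point, every $f\in C(\prt G)$ has an extension in $C(\overline G)$ which is $N$-harmonic in $G$.
\item[(F3)] {\it Interior Harnack inequality.} A nonnegative $N$-harmonic function in $B_r$ satisfies $\sup_{B_{r/2}}v\leq c_N\inf_{B_{r/2}}v$. Locally bounded families of $N$-harmonic functions are locally equicontinuous, and their locally uniform limits are $N$-harmonic.
\item[(F4)] {\it Removability.} A bounded $N$-harmonic function in a punctured ball has an $N$-harmonic extension to the ball. (This serves only for unbounded $\Om$.)
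\end{itemize}

\begin{proposition}\label{inv}
If $v$ is $N$-harmonic and $h$ is a similarity or an inversion, then $v\circ h$ is $N$-harmonic where it is defined.
\end{proposition}
\begin{proof}
The $N$-harmonic functions are the local minimizers of $\int|Dv|^N$. This integral is invariant, since $|D(v\circ h)|^N=(|Dv|^N\circ h)\,|\det Dh|$.
\end{proof}

In particular
$$P(x)=\frac{x_N}{|x|^2}$$
is $N$-harmonic in $\R^N\setminus\{0\}$. So is $\ln|x|$, by direct computation.

After a rigid motion and a dilation we may assume that $a=0$, that $\mathbf n_a=-e_N$, and that at every $\xi\in\prt\Om$, with inward unit normal $\nu$,
\begin{equation}\label{balls}
B_1(\xi+\nu)\subset\Om,\qquad B_1(\xi-\nu)\cap\Om=\emptyset.
\end{equation}
(The dilation only multiplies $u_{1,a}$ by a constant.) Then (\ref{behav}) reads $u=P+o(1/|x|)$. Since $\{P>\frac12\}=B_1(e_N)$ and $\{P<-\frac12\}=B_1(-e_N)$, we have
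\begin{equation}\label{P}
P\geq-\tfrac12\ \text{ in }\overline\Om\setminus\{0\},\qquad P\leq\tfrac12\ \text{ on }\prt\Om\setminus\{0\}.
\end{equation}

\begin{lemma}\label{log}
Let $G$ be an open set disjoint from $B_s(z)$, and let $v$ be $N$-harmonic in $G$ and tend to $0$ at each point of $\prt G\cap\overline B_{2s}(z)$. If $|v|\leq M$ in $G\cap B_{2s}(z)$, then
$$|v(x)|\leq M\log_2\frac{|x-z|}{s}\qquad\text{in }G\cap B_{2s}(z).$$
\end{lemma}
\begin{proof}
The right-hand side is $N$-harmonic, nonnegative on $\overline G$, and equal to $M$ on $\prt B_{2s}(z)$. Apply (F1) to $\pm v$.
\end{proof}

The next lemma reduces all our statements to bounded domains.

\begin{lemma}\label{unb}
Let $\Om$ be unbounded, let $I$ be the inversion in $\prt B_1(-e_N)$, and set $\Om'=I(\Om)\cup\{-e_N\}$. Then $\Om'$ is a bounded $C^2$ domain, and $u'\mapsto u'\circ I$ is a bijection from $\CS(\Om',0)$ onto $\CS(\Om,0)$. This bijection and its inverse preserve positivity, the bound $O(1/|x|)$ at $0$, and condition (\ref{behav}).
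\end{lemma}
\begin{proof}
The domain $\Om$ avoids $B_1(-e_N)$ and contains some set $\{|x|\geq R\}$, whence the first claim. If $u\in\CS(\Om,0)$, then (F1) in large annuli gives
$$|u(x)|\leq\max_{\prt B_R}|u|+\eps\ln(|x|/R)\qquad\text{for }|x|\geq R\text{ and every }\eps>0.$$
So $u$ is bounded at infinity, and by (F4) $u\circ I$ extends to an element of $\CS(\Om',0)$. The converse is immediate, and positivity passes to the point $-e_N$ by (F3). Finally
$$|Ix|=\frac{|x|}{|x+e_N|},\qquad -P(Ix)=P(x)+1.$$
As the outward normal to $\Om'$ at $0$ is $e_N$, condition (\ref{behav}) in $\Om'$ reads $u'=-P+o(1/|x|)$. The remaining claims follow.
\end{proof}

Uniqueness will come from the following comparison at the singular point.

\begin{lemma}\label{comp}
Let $\Om$ be bounded and $u,w\in\CS$, with $w\geq0$. If
$$u\leq P+o(1/|x|)\quad\text{and}\quad w\geq P-o(1/|x|)\qquad\text{as }x\to0,$$
then $u\leq w$ in $\Om$.
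\end{lemma}
\begin{proof}
Fix $\theta,\delta\in(0,1)$ and put $K=\{x\in\Om:u(x)\geq\delta\}$. Near $0$ the domain lies above a graph, and the part of $K$ outside any ball centered at $0$ is compact in $\Om$. Hence $K+\theta re_N\subset\Om$ for all small $r>0$, and
$$W(x)=(1+\theta)^2\,w(x+\theta re_N)+\delta$$
is $N$-harmonic in a neighborhood of $K$. We compare $u$ with $W$ in
$$G=\{x\in\Om:|x|>r,\ u(x)>\delta\},$$
whose closure lies in $K$. At a point $x\in\prt G$, either $u(x)=\delta\leq W(x)$, or $|x|=r$. In the latter case $y=x+\theta re_N$ satisfies $(1-\theta)r\leq|y|\leq(1+\theta)r$ and, by (\ref{P}), $y_N\geq\theta r-r^2/2>0$ for small $r$. Therefore
$$(1+\theta)^2P(y)\geq\frac{y_N}{r^2}=P(x)+\frac\theta r,$$
so that $W(x)-u(x)\geq\theta/r-o(1/r)$, uniformly in $x$. This is positive for small $r$, and (F1) gives $u\leq W$ in $G$. Letting $r\to0$, we get $u\leq(1+\theta)^2w+\delta$ wherever $u>\delta$, and this inequality is trivial elsewhere. Now let $\theta,\delta\to0$.
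\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Om\subset\R^N$ be a domain, bounded or not, with compact $C^2$ boundary, and let $a\in\prt\Om$. Exactly one positive function $u\in\CS(\Om,a)$ satisfies (\ref{behav}).
\end{theorem}
\begin{proof}
By Lemma~\ref{unb} we may assume that $\Om$ is bounded.

\smallskip\noindent{\it Step 1 (Uniqueness).} Apply Lemma~\ref{comp} to two such functions, in both orders.

\smallskip\noindent{\it Step 2 (Existence).} For $0<\eps<1$, (F2) provides an $N$-harmonic function $u_\eps$ in $\Om_\eps=\Om\setminus\overline B_\eps(0)$ with boundary values $(P-\frac12)^+$. By (\ref{P}) these values are zero on $\prt\Om$ and do not exceed $P+\frac12$. Comparison with $0$ and with $P\pm\frac12$ gives
\begin{equation}\label{sand}
(P-\tfrac12)^+\leq u_\eps\leq P+\tfrac12\qquad\text{in }\Om_\eps.
\end{equation}
By (F3), along a sequence $\eps\to0$ the $u_\eps$ converge locally uniformly to an $N$-harmonic function $u\geq0$ with
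$$|u-P|\leq\tfrac12\qquad\text{in }\Om.$$
This implies (\ref{behav}). In particular $u\not\equiv0$, so $u>0$ by (F3).

It remains to check the boundary values. Given $\xi\in\prt\Om\setminus\{0\}$, take an exterior ball $B_s(z)$ at $\xi$ so small that $0\notin\overline B_{2s}(z)$. For small $\eps$, (\ref{sand}) bounds $u_\eps$ in $\Om\cap B_{2s}(z)$ by a constant $M$ independent of $\eps$. Lemma~\ref{log}, applied to $u_\eps$, yields in the limit $0\leq u(x)\leq M\log_2(|x-z|/s)$ in this set. Thus $u(x)\to0$ as $x\to\xi$.
\end{proof}

\begin{definition}
As in \cite{BV}, the function given by Theorem~\ref{main} is written $u_{1,a}$ and called the fundamental solution at $a$.
\end{definition}

\section{Classification of singular solutions}

We keep the normalization (\ref{balls}) and write $\rho(x)=\operatorname{dist}(x,\prt\Om)$. A point $x\in\Om$ with $\rho(x)<1$ has the form $\xi+\rho(x)\nu$, where $\xi$ is its nearest boundary point, and it lies in $B_1(\xi+\nu)$. In particular $\Om$ is a union of balls of radius $1$. We first bound the growth of nonnegative solutions.

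\begin{theorem}\label{est}
If $\Om$ is bounded and $u\in\CS$ is nonnegative, then $u(x)\leq C/|x|$ in $\Om$ for some constant $C$.
\end{theorem}
\begin{proof}
{\it Step 1: $u\leq C/\rho$.} Let $w\geq0$ be $N$-harmonic in $B_1(0)$. By (F3), $w\geq w(0)/c_N$ on $\overline B_{1/2}(0)$. Comparison with a multiple of $\log_2(1/|y|)$ in $\{\frac12<|y|<1\}$ then gives
$$c_N\,w(y)\geq(1-|y|)\,w(0)\qquad\text{for }|y|<1.$$
For $y\neq0$, the inversion in the sphere centered at $y/|y|^2$ and orthogonal to $\prt B_1(0)$ preserves $B_1(0)$ and exchanges $0$ and $y$. By Proposition~\ref{inv} we thus also have $c_Nw(0)\geq(1-|y|)w(y)$. Applied to $u$ in $B_1(\xi+\nu)$, this gives $\rho(x)u(x)\leq c_Nu(\xi+\nu)$ whenever $\rho(x)<1$. The point $\xi+\nu$ belongs to the compact set $\{x\in\Om:\rho(x)\geq1\}$, on which $u$ is bounded. The claim follows.

\smallskip\noindent{\it Step 2: a reflection.} Since $u$ is bounded away from the origin, we need only consider $x\in\Om$ with $|x|\leq1$. Put $s=|x|/4$. By Step 1 we may suppose $\rho(x)<s$. Write $x=\xi+\rho(x)\nu$ and set
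$$z=\xi-s\nu,\qquad B=B_{2s}(z).$$
Then $B_s(z)\cap\Om=\emptyset$ and $x\in B$. Moreover $0\notin\overline B$, because $|z|\geq|x|-|x-z|>2s$. Let $y\mapsto y^*$ be the inversion in $\prt B$.

We claim that $y^*\in\Om$ for every $y\in\Om\cap B$. Choose a ball $B_1(c)\subset\Om$ containing $y$. It is disjoint from $B_s(z)$, so $|c-z|\geq1+s$. The ray from $z$ through $y$ enters and leaves $B_1(c)$ at distances $t_1<t_2$ from $z$, and by the intersecting secants theorem
$$t_1t_2=|c-z|^2-1\geq2s\geq4s^2.$$
Hence
$$t_1<|y-z|<|y^*-z|=\frac{4s^2}{|y-z|}<\frac{4s^2}{t_1}\leq t_2,$$
which means that $y^*\in B_1(c)$. The claim is proved.

The function $y\mapsto u(y^*)$ is therefore $N$-harmonic and nonnegative in $\Om\cap B$. It agrees with $u$ on $\Om\cap\prt B$, while $u$ vanishes on $\prt\Om\cap\overline B$. By (F1), $u(x)\leq u(x^*)$. Now $x^*=\xi+t\nu$ with
$$t=\frac{4s^2}{s+\rho(x)}-s\in(s,3s).$$
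As $3s<1$, we have $\rho(x^*)=t>s$, and Step 1 gives $u(x)\leq C/s=4C/|x|$.
\end{proof}

The next lemma produces the constant $k$. It requires neither a sign nor a boundary condition.

\begin{lemma}\label{half}
Let $v$ be $N$-harmonic in $H=\{y_N>0\}$, with $|v(y)|\leq M(1+y_N)$. Then there is $k\in\R$ such that $|v(y)-ky_N|\leq M$ in $H$.
\end{lemma}
\begin{proof}
Let $k=\sup_H(v-M)/y_N$, so that $k\leq M$ and $v\leq M+ky_N$. We show that
\begin{equation}\label{slope}
\liminf_{R\to\infty}\frac{v(Re_N)}{R}\geq k.
\end{equation}
If not, there are $\eta>0$ and a sequence $R\to\infty$ along which $v(Re_N)\leq(k-2\eta)R$. The functions $v(Ry)/R$, $R\geq1$, are uniformly bounded in $B_1(e_N)$, hence equicontinuous at $e_N$. So there is $\delta\in(0,1)$ such that, along the sequence,
\begin{equation}\label{gain}
v(y)\leq ky_N-\eta R\qquad\text{in }\overline B_{\delta R}(Re_N).
\end{equation}
In the annulus $A=\{\delta R<|y-Re_N|<R\}\subset H$ consider
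$$b(y)=M+ky_N-\eps R\left(\frac{R^{2N}}{|y-Re_N|^{2N}}-1\right),\qquad\eps=\eta\delta^{2N}.$$
At each point of $A$ the Hessian of $b$ has a radial eigenvalue $-(2N+1)\mu$ and $N-1$ tangential eigenvalues $\mu$, for some $\mu>0$. Thus $\Delta b=-(N+2)\mu$ and $D^2b\leq\mu\,\mathrm{Id}$, whence
$$\Delta_Nb\leq|Db|^{N-2}\big(\Delta b+(N-2)\mu\big)\leq0.$$
On the outer sphere $b=M+ky_N$, and on the inner sphere $b\geq ky_N-\eta R$. By (\ref{gain}) and (F1), $v\leq b$ in $A$. A fixed $y\in H$ belongs to $A$ for large $R$, and $|y-Re_N|=R-y_N+O(1/R)$. Letting $R\to\infty$, we obtain
$$v(y)\leq M+(k-2N\eps)y_N\qquad\text{for all }y\in H.$$
This contradicts the definition of $k$ and proves (\ref{slope}).

The same argument applies to $-v$, with $k'=\sup_H(-v-M)/y_N$. Adding the two inequalities (\ref{slope}) gives $k+k'\leq0$. Hence $-v\leq M+k'y_N\leq M-ky_N$.
\end{proof}

\begin{theorem}\label{class}
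Let $\Om$ and $a$ be as in Theorem~\ref{main}, and let $u\in\CS(\Om,a)$. If $u\geq0$, or if $u(x)=O(|x-a|^{-1})$ as $x\to a$, then $u=ku_{1,a}$ for some $k\in\R$.
\end{theorem}
\begin{proof}
By Lemma~\ref{unb} we may assume that $\Om$ is bounded, and by Theorem~\ref{est} we have $|u|\leq C/|x|$ in both cases.

\smallskip\noindent{\it Step 1: $u-kP$ is bounded for some $k$.} Set $y=x/|x|^2$ and $v(y)=u(x)$, so that $P(x)=y_N$. The image $D$ of $\Om$ satisfies
$$\{y_N>\tfrac12\}\subset D\subset\{y_N>-\tfrac12\}.$$
The function $v$ is $N$-harmonic in $D$, vanishes continuously on $\prt D$, and satisfies $|v|\leq C|y|$. For $R\geq1$ apply Lemma~\ref{log} with $s=R$ and $z=-(R+\frac12)e_N$. It gives $|v(y)|\leq4CR\log_2(|y-z|/R)$ in $D\cap B_{2R}(z)$. Letting $R\to\infty$, we find
$$|v(y)|\leq\frac{4C}{\ln2}\,\big(y_N+\tfrac12\big)\qquad\text{in }D.$$
By Lemma~\ref{half}, applied to $v(\,\cdot+\frac12e_N)$, there is $k$ such that $v-ky_N$ is bounded in $\{y_N>\frac12\}$. In the rest of $D$ both $v$ and $y_N$ are bounded. Thus $u=kP+O(1)$ in $\Om$.

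\smallskip\noindent{\it Step 2: $u=ku_{1,a}$.} Replacing $u$ by $-u$ if necessary, we assume $k\geq0$. Let $\ell>0$. Since $P$ is bounded below in $\Om$, we have $-u/\ell\leq P+O(1)$, and Lemma~\ref{comp} gives $-u\leq\ell u_{1,a}$. Letting $\ell\to0$ shows that $u\geq0$. If $k=0$, the same reasoning applies to $-u$, so $u=0$. If $k>0$, then $u/k$ satisfies (\ref{behav}) and is positive by (F3), so it equals $u_{1,a}$ by Theorem~\ref{main}.
\end{proof}

\noindent\textit{Remark.} By Theorem~\ref{class}, the uniqueness in Theorem~\ref{main} persists if (\ref{behav}) is required only along the normal at $a$. The condition at infinity cannot be dropped from Theorem~\ref{class}, as the function $\ln|x|$ in the exterior of the unit ball shows.

\end{document}
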